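\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exam}[equation]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\y}{{\hat y}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\chara}{\mathsf{char}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Gerstenhaber structure and derived equivalences of $\A_h$]{Gerstenhaber structure and derived equivalences for a family of subalgebras of the Weyl algebra}
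\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A_h$ be the algebra with generators $x,\y$ and relation $[\y,x]=h$, where $h$ is a nonzero polynomial in $x$ over a field $\FF$. In characteristic $0$, Lopes and Solotar found the composition factors of $\HH^2(\A_h)$ as a Lie module over $\HH^1(\A_h)$. We determine the whole Gerstenhaber algebra $\HH^\bullet(\A_h)$ over every field. In characteristic $0$ we obtain all submodules of $\HH^2(\A_h)$. In characteristic $p$, a multiple root of $h$ gives rise to modules over a Hamiltonian, a solvable or a Witt Lie algebra, according to its multiplicity modulo $p$. Over perfect fields we decide when two of these Gerstenhaber algebras are isomorphic. Over every field we prove that two algebras of the family are derived equivalent only if they are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\FF$ be a field of characteristic $p\ge0$ and let $0\ne h\in\FF[x]$. The algebra $\A=\A_h$ is generated by $x$ and $\y$, with $\y x-x\y=h$. The choices $h=1,x,x^2$ give the Weyl algebra, the enveloping algebra of the non-abelian Lie algebra of dimension two, and the Jordan plane. Our purpose is to compute the cup product and the Gerstenhaber bracket of $\HH^\bullet(\A_h)$, and to measure how much of $h$ is retained by this structure and by the derived category.

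Benkart, Lopes and Ondrus described the center $\Z$ of $\A$ in \cite{BLO1} and the Lie algebra $\HH^1(\A)$ in \cite{BLO2}. Lopes and Solotar \cite{LS} computed $\HH^2(\A)$ as a $\Z$-module; the higher cohomology vanishes. Their main result \cite[Thm.~C]{LS} assumes $p=0$. It gives a filtration of the $\HH^1(\A)$-module $\HH^2(\A)$ with semisimple factors, identifies these with modules over Witt algebras, and characterizes semisimplicity. For $\FF$ algebraically closed, they deduce that the multiplicities of the roots of $h$ are derived invariants. Later, Su\'arez-\'Alvarez \cite{SA} obtained explicit structure constants for $\HH^1(\A_{x^n})$, also for $p=0$. A survey is given in \cite{Lo}.

The paper is arranged in the following way. Section~\ref{S:prelim} collects what we need about derivations and $2$-cocycles. Section~\ref{S:gerst} gives the Gerstenhaber structure over any field. Sections~\ref{S:zero} and~\ref{S:p} study the Lie module $\HH^2(\A)$ for $p=0$ and $p>0$. Section~\ref{S:class} contains the classification theorems and some examples.

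To state the results, put $g=\gcd(h,h')$ and consider the commutative algebras
\[
\R=\A/h\A=\FF[x,\y]/(h),\qquad \SSS=\A/g\A=\FF[x,\y]/(g).
\]

\begin{thmA}[Theorem~\ref{T:gerst}]
Over any field, reduction modulo $h$ or $g$ and restriction to the center give embeddings
\[
\HH^1(\A)\hookrightarrow\Der(\R)\oplus\Der(\Z),\qquad
\HH^2(\A)\hookrightarrow\SSS\oplus\textstyle\bigwedge^2_\Z\Der(\Z),
\]
with explicit images. All cup products and brackets are given by closed formulas in each component. In particular, a derivation $D$ acts on $\SSS$ by $a\mapsto D(a)-\dv(D)a$, where $\dv$ is the divergence, with one extra term when $p=2$.
\end{thmA}

\begin{thmB}[Theorem~\ref{T:zero}]
Let $p=0$. The $\HH^1(\A)$-submodules of $\HH^2(\A)=\A/g\A$ are exactly the spaces $d\A/g\A$, where $d$ divides $g$ in $\FF[x]$. Thus $\HH^2(\A)$ is a direct sum of uniserial modules, one for each prime factor of $g$.
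\end{thmB}

\begin{thmC}[Theorem~\ref{T:p}]
Let $p>0$. Then $\HH^2(\A)$ has infinite length and is never semisimple. It is an extension of a rank-one module of bivector fields on $\Z$ by its $\Z$-torsion $T$. If $\FF$ is algebraically closed, then $T=\bigoplus_\theta T_\theta$, the sum being over the multiple roots of $h$. Each $T_\theta$ is free over a polynomial subring $\FF[Y]$ of $\Z$. If $\theta$ has multiplicity $n$, the fibers $T_\theta/(Y-c)T_\theta$ are Lie modules with the following composition factors.
\begin{center}\upshape
\begin{tabular}{c|c|c|c}
$n \bmod p$ & type of action & dimensions of the factors & length\\ \hline
$\ne0,1$ & Witt & among $p,\ p-1,\ 1$ & $n-1+\lfloor n/p\rfloor$\\
$1$ & solvable & $p,\ 1$ & $2(n-1)(p-1)/p$\\
$0$ & Hamiltonian & $p^2-2,\ 1$ & $2n/p$
\end{tabular}
\end{center}
\end{thmC}

\begin{thmD}[Theorems~\ref{T:iso} and~\ref{T:derived}]
Let $h,f\in\FF[x]$ be nonzero.
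\begin{enumerate}
\item If $p=0$, the Gerstenhaber algebras $\HH^\bullet(\A_h)$ and $\HH^\bullet(\A_f)$ are isomorphic if and only if $\deg h=\deg f$ and $\FF[x]/(h,h')\cong\FF[x]/(f,f')$.
\item If $p>0$ and $\FF$ is perfect, they are isomorphic if and only if $\A_h\cong\A_f$.
\item Over any field, $\A_h$ and $\A_f$ are derived equivalent if and only if they are isomorphic.
\end{enumerate}
\end{thmD}

Over an algebraically closed field of characteristic $0$, part (a) says that the multiplicities found in \cite{LS} are all the information the Gerstenhaber algebra contains. Part (c) recovers the positions of the roots as well, up to an affine change of variable. We also show that, for $p=0$, the Gerstenhaber algebra admits a Batalin--Vilkovisky operator only when $h$ is separable. Two matters are not treated: the analogue of (b) for imperfect fields, and the full submodule lattice when $p>0$.

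Several ideas come from elsewhere. The bracket induced on the center by a deformation is Hayashi's construction \cite{Ha}. Our model in characteristic $0$ is patterned on the Poisson cohomology of surfaces (see \cite{Mo}). In the proof of Theorem~D(c), the passage from tilting complexes to quotient division rings follows Yekutieli and Zhang \cite{YZ}. The use of leading coefficients there is in the spirit of Smith and Stafford \cite{SS}.

All maps and equivalences are $\FF$-linear. We write $h^{[i]}$ for the $i$-th Hasse derivative of $h$, so that $2h^{[2]}=h''$. Partial differentiation gives well-defined derivations $\pa_x,\pa_\y:\R\to\SSS$, which we also regard as derivations $\A\to\SSS$.

\section{Derivations and $2$-cocycles}\label{S:prelim}

Let $\Lambda=\FF(x)[y]$, with $[y,x]=1$, and embed $\A$ in $\Lambda$ by $\y=hy$. The generator used in \cite{LS} is $yh=hy+h'$; this makes no difference to the results quoted below. The following facts from \cite{BLO1} are collected in \cite[Sec.~2]{LS}.
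\begin{itemize}
\item Each $a\in\A$ is uniquely $\sum_j a_jh^jy^j$ with $a_j\in\FF[x]$, and $[\A,\A]\subseteq h\A=\A h$.
\item If $p=0$ then $\Z=\FF$. If $p>0$ then $\Z=\FF[X,Y]$, with $X=x^p$ and $Y=h^py^p$.
\item The centralizer of $x$ is $\Z\,\FF[x]$.
\end{itemize}
Call $j\ge0$ \emph{exceptional} if $j+1=0$ in $\FF$. Let $\J$ consist of the $a\in\A$ with $a_j=0$ for all exceptional $j$. Since
\begin{equation}\label{E:basic}
h^{j+1}y^{j+1}=(\y-jh')h^jy^j,\qquad [h^{j+1}y^{j+1},x]=(j+1)h\cdot h^jy^j,
\end{equation}
we have $h^jy^j=\y^j$ in $\SSS$, and $[\A,x]=h\J$.

When $p>0$, we use the Cartier operator $C=-(d/dx)^{p-1}$ on $\FF(x)$. It sends $\sum_{i<p}q_i(X)x^i$ to $q_{p-1}(X)$, and its kernel consists of the derivatives. For $0\neq q\in\FF[x]$, let $\varrho(q)\in\FF[X]$ be the gcd of the $q_i$. Then $C(q\FF[x])=\varrho(q)\FF[X]$. Moreover, $\varrho(q)$ is the largest monic divisor of $q$ in $\FF[X]$. If $q$ has order $m$ at $\theta\in\overline\FF$, then $\varrho(q)$ has order $\lfloor m/p\rfloor$ at $X=\theta^p$. Put $h_0=h/\varrho(h)$.

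For $q\in\FF[x]$, let $D_q$ be the derivation with $D_q(x)=0$ and $D_q(\y)=q$.

\begin{lemma}\label{L:cartier}
If $p>0$, then for $a\in\A$ and $q\in\FF[x]$,
\[
\sum_{i=0}^{p-1}x^iax^{p-1-i}=-h^{p-1}\sum_{l\ge0}a_{lp+p-1}Y^l,\qquad D_q(Y)=-C(h^{p-1}q).
\]
\end{lemma}
\begin{proof}
The first sum is $\ad_x^{p-1}(a)$. Now $\ad_x^{p-1}(y^j)$ equals $-y^{j-p+1}$ for exceptional $j$, and vanishes otherwise. For the second formula, extend $D_q$ to $\Lambda$. Then $D_q(y)=q/h$, so $D_q(y^p)=\ad_y^{p-1}(q/h)=-C(q/h)$.
\end{proof}

\begin{lemma}\label{L:stable}
Every $D\in\Der(\A)$ preserves $h\A$ and $g\A$. Also, $h'D(x)=0$ in $\R$ and $h''D(x)=0$ in $\SSS$.
\end{lemma}
\begin{proof}
We have $D(h)=[D(\y),x]+[\y,D(x)]\in h\A$. So $D$ acts on $\R$, where $0=D(h)=h'D(x)$. Applying $\pa_x$ gives $h''D(x)=0$ in $\SSS$, that is, $D(h')\in g\A$.
\end{proof}

We identify $\varphi=\sum q_m(x)\y^m\in\Lambda$ with the corresponding commutative polynomial in $\FF(x)[\y]$. On such polynomials we set
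\[
\{\varphi,\psi\}=h(\varphi_\y\psi_x-\varphi_x\psi_\y),\qquad \xi_\varphi=\{\varphi,-\},
\]
where subscripts denote partial derivatives. The next result is a variant of the description of $\Der(\A)$ in \cite{BLO2}. We prove it in the form we need.

\begin{prop}\label{P:der}
\begin{enumerate}
\item For $\varphi\in g^{-1}\A$, the map $\ad_\varphi$ preserves $\A$, kills $\Z$, and induces $\xi_\varphi$ on $\R$.
\item If $p>0$, the derivation $E$ of $\Lambda$ with $E(x)=h_0h^{p-1}y^{p-1}$ and $E(y)=0$ preserves $\A$. It satisfies
\[
E(x)=h_0\y^{p-1}\ \text{ in }\R,\qquad E(\y)=h_0'\y^p-h^{[2]}h_0\y^{p-1}\ \text{ in }\SSS .
\]
\item The $\ad_\varphi$, the $D_q$ and, if $p>0$, $E$ generate $\Der(\A)$ over $\Z$.
\item If $p>0$, the image of $\Der(\A)$ in $\Der(\Z)$ is
\[
\Z\,\frac{h^p}{\varrho(h)}\,\pa_X\ \oplus\ \Z\,\varrho(h^{p-1})\,\pa_Y .
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $q\in g^{-1}\FF[x]$ and $\delta=h\,d/dx$. Then $[q\y^m,\y]=-hq'\y^m$, and $hq'=(hq)'-h'q$ is a polynomial. Also
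\[
[q\y^m,x]=\sum_{j\ge1}\binom mj q\,\delta^j(x)\,\y^{m-j}.
\]
The term $j=1$ is $mqh\y^{m-1}$. For $j\ge2$, we have $q\delta^j(x)=qh\,(\delta^{j-1}x)'\in(h/g)(h,h')=h\FF[x]$.

(b) We have $E=(h^p/\varrho(h))E_1$, where $E_1(x)=y^{p-1}$ and $E_1(y)=0$. Let $l_x,r_x$ be left and right multiplication by $x$. For $q\in\FF[x]$, Taylor's formula gives
\[
E_1(q)=\frac{q(r_x)-q(l_x)}{r_x-l_x}\,(y^{p-1})=\sum_{i=1}^{p}c_i\,q^{[i]}y^{p-i},\qquad c_i=(-1)^{i-1}(i-1)!.
\]
Hence
\[
E(\y)=E(h)y=h_0'Y+\sum_{i=2}^pc_i\,h^{[i]}h_0h^{i-2}\cdot h^{p-i+1}y^{p-i+1}\in\A.
\]
The two formulas now follow from \eqref{E:basic} and $h_0h'=hh_0'$.

(c) Let $D\in\Der(\A)$ and $\alpha=D(x)$. Suppose $p>0$. As $D(X)$ is central, Lemma~\ref{L:cartier} gives $h^{p-1}\alpha_j\in\FF[X]$ for exceptional $j$. So $\alpha_j/h_0\in\FF(X)$. Since $\varrho(h_0)=1$, this forces $\alpha_j\in h_0\FF[X]$. After subtracting a $\Z$-multiple of $E$, we thus have $\alpha\in\J$. This holds automatically if $p=0$.

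Since $h'\alpha\in h\A$, we get $\alpha\in(h/g)\J=[g^{-1}\A,x]$. After subtracting some $\ad_\varphi$, we have $D(x)=0$. Then $D(\y)$ commutes with $x$, so it lies in $\Z\,\FF[x]$.

(d) By Lemma~\ref{L:cartier}, the $\Z$-multiples of the $D_q$ span $\Z\varrho(h^{p-1})\pa_Y$. We have $E_1(X)=-1$ and $E_1(h^p)=-(h')^p$. Thus $E(X)=-h^p/\varrho(h)$ and $E(Y)=-Y(h')^p/\varrho(h)$. Let $\theta$ be a root of $h$ of multiplicity $n$. At $X=\theta^p$, the polynomial $(h')^p/\varrho(h)$ has order at least $n-\lceil n/p\rceil$, which is the order of $\varrho(h^{p-1})$. So $\varrho(h^{p-1})$ divides $E(Y)$.
\end{proof}

We turn to degree two. A normalized $2$-cocycle $m$ with values in a bimodule $M$ defines a square-zero extension of $\A$ by $M$. Evaluating $\y x-x\y-h(x)$ on the standard lifts of $x$ and $\y$ gives
\[
e(m)=m(\y,x)-m(x,\y)-\sum_s\gamma_s\sum_{i=1}^{s-1}m(x^i,x)x^{s-1-i},\qquad h=\sum_s\gamma_sx^s.
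\]
This is the comparison map from the bar complex to the complex of \cite[Sec.~3]{LS}. So $e$ identifies $\mathsf H^2(\A,M)$ with the quotient of $M$ by the elements
\[
[\beta,x]+[\y,\alpha]-\sum_s\gamma_s\sum_{i=0}^{s-1}x^i\alpha x^{s-1-i}\qquad(\alpha,\beta\in M).
\]
In particular, $\mathsf H^2(\A,\R)=\R/h'\R$ and $\mathsf H^2(\A,\SSS)=\SSS$. For $M=\A$, it is proved in \cite[Sec.~3]{LS} that $\HH^2(\A)=\A/I$, where
\begin{equation}\label{E:image}
I=g\J\oplus\bigoplus_{j\text{ exceptional}}\{r'h-rh'\mid r\in\FF[x]\}\,h^jy^j.
\end{equation}
Finally, for derivations $\xi,\eta:\A\to\SSS$, the definition of $e$ gives
\begin{equation}\label{E:cup}
e(\xi\cup\eta)=\xi(\y)\eta(x)-\xi(x)\eta(\y)-h^{[2]}\xi(x)\eta(x).
\end{equation}

\section{The Gerstenhaber structure over an arbitrary field}\label{S:gerst}

We attach two symbols to a cohomology class. The first, $\sigma$, sends $z\in\Z$ to its image in $\R$, a derivation to the derivation it induces on $\R$, and a $2$-cocycle $m$ to the image of $e(m)$ in $\SSS$.

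The second, $\rho$, is the identity on $\Z$ and restricts derivations to $\Z$. For a $2$-cocycle $m$ and $z\in\Z$, the bracket $[m,z]=m(z,-)-m(-,z)$ is a derivation of $\A$, and it is inner if $m$ is a coboundary. We let $\rho(m)\in\bigwedge^2_\Z\Der(\Z)$ be the alternating biderivation $(z,z')\mapsto[m,z](z')$.

Both symbols are well defined on cohomology. For $D\in\Der(\A)$, put
\[
\dv(D)=\pa_xD(x)+\pa_\y D(\y)-h^{[2]}\pa_\y D(x)\in\SSS .
\]
This depends only on $\sigma(D)$. By Lemma~\ref{L:stable}, the last term vanishes unless $p=2$. For $p>0$ and $a\in\A$, put
\[
\tau(a)=\sum_{l\ge0}C(h^{2p-2}a_{lp+p-1})\,Y^l\in\Z .
\]

\begin{thm}\label{T:gerst}
Let $\FF$ be any field.
\begin{enumerate}
\item The map $\rho$ takes cup products to exterior products, and Gerstenhaber brackets to Schouten brackets.
\item The map $\sigma$ is $\Z$-linear and is a Lie homomorphism on $\HH^1(\A)$. For $D,D'\in\HH^1(\A)$, $m\in\HH^2(\A)$ and $z\in\Z$,
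\begin{align*}
\sigma(D\cup D')&=D(\y)D'(x)-D(x)D'(\y)-h^{[2]}D(x)D'(x),\\
\sigma([D,m])&=D(\sigma(m))-\dv(D)\,\sigma(m),\\
\sigma([m,z])&=0 .
\end{align*}
\item If $p>0$ and $e(m)=a$, then $\rho(m)=-\tau(a)\,\pa_X\wedge\pa_Y$.
\item The map $(\sigma,\rho)$ is injective. In degree $1$, its image is generated over $\Z$ by the images of the derivations in Proposition~\ref{P:der}. In degree $2$, its image is $\SSS$ if $p=0$. If $p>0$, it is
\[
\bigl\{(a+g\A,\,-z\,\pa_X\wedge\pa_Y)\ \bigm|\ a\in\A,\ z\in\tau(a)+\varrho(gh^{2p-2})\Z\bigr\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
(a) We have $(D\cup D')(u,v)=D(u)D'(v)$ and
\[
[D,m](u,v)=D(m(u,v))-m(Du,v)-m(u,Dv).
\]
Restricting to $\Z$ and antisymmetrizing gives the exterior product and the Lie derivative. The other cases are immediate from the definitions.

(b) The first sentence is clear, and the first formula is \eqref{E:cup}.

For the second formula, let $a=\sigma(m)$. By \eqref{E:cup},
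\[
e(\pa_\y\cup\pa_x)=1,\qquad e(\pa_x\cup\pa_x)=-h^{[2]},\qquad e(\pa_\y\cup\pa_\y)=0.
\]
So the reduction of $m$ modulo $g$ is cohomologous to $a\,\pa_\y\cup\pa_x$. By Lemma~\ref{L:stable}, $[D,-]$ acts on cochains with values in $\SSS$. It commutes with the differential and with reduction, and it is a derivation of the cup product. Put $\alpha=D(x)$ and $\beta=D(\y)$. Evaluating on $x$ and $\y$ shows that
\[
[D,\pa_x]=-(\pa_x\alpha)\pa_x-(\pa_x\beta)\pa_\y,\qquad
[D,\pa_\y]=-(\pa_\y\alpha)\pa_x-(\pa_\y\beta)\pa_\y .
\]
Hence $e([D,a\,\pa_\y\cup\pa_x])=D(a)+a\,(h^{[2]}\pa_\y\alpha-\pa_\y\beta-\pa_x\alpha)$, as required.

For the third formula we may assume $p>0$. The rule $m\mapsto m(z,-)-m(-,z)$ induces an $\R$-linear map from $\mathsf H^2(\A,\R)=\R/h'\R$ to $\Der(\A,\R)$. So it suffices to treat the class with $e(m)=1$. This is the class of the deformation $\A_{h+\varepsilon}$ over $\FF[\varepsilon]/(\varepsilon^2)$, which we realize in $\Lambda[\varepsilon]$ by $\y=(h+\varepsilon)y$. By \eqref{E:basic} for $h+\varepsilon$, it contains the central elements $x^p$ and $(h+\varepsilon)^py^p$. Thus $z$ has a central lift, and $[m,z]=0$.

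(c) In the extension defined by $m$ we have $[\y,x]=h(x)+\varepsilon a$. Hence $[x^p,\y]=-\varepsilon\sum_ix^iax^{p-1-i}$. By Lemma~\ref{L:cartier}, the class $[m,X]$ is represented by $\sum_lY^lD_{q_l}$, where $q_l=h^{p-1}a_{lp+p-1}$. By the same lemma, this derivation sends $Y$ to $-\tau(a)$.

(d) Suppose that $D(\A)\subseteq h\A$ and $D(\Z)=0$. By Lemma~\ref{L:cartier} (trivially if $p=0$), $D(x)\in\J\cap h\A=[\A,x]$. Modulo inner derivations we may therefore assume that $D(x)=0$.

If $p=0$, then $D=D_{hr'}=-\ad_r$ for some $r\in\FF[x]$. If $p>0$, then $D=\sum_lY^lD_{hq_l}$ with $q_l\in\FF[x]$. The condition $D(Y)=0$ gives $C(q_l)=0$. So each $q_l$ is the derivative of a polynomial, and again $D$ is inner.

In degree $2$, the case $p=0$ is \eqref{E:image}. Let $p>0$, and let $a\in g\A$ with $\tau(a)=0$. For exceptional $j$ we have $C(a_j/h^2)=0$, so $a_j/h^2$ is a derivative. Since $g$ divides $a_j$, this function has a pole of order at most $n+1$ at a root of $h$ of multiplicity $n$. Integrating its partial fraction expansion term by term, we get $a_j/h^2=(r/h)'$ with $r\in\overline\FF[x]$. The equation $a_j=r'h-rh'$ is linear in $r$, so it also has a solution in $\FF[x]$. By \eqref{E:image}, $a\in I$.

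The description of the image follows from (c) and $\tau(g\A)=\varrho(gh^{2p-2})\Z$.
\end{proof}

As $\HH^i(\A)=0$ for $i\ge3$, the theorem accounts for every operation. For $p=0$, the second formula in (b) recovers the bracket computed in \cite[Sec.~6.2]{LS}.

\begin{cor}\label{C:action}
The action of $\HH^1(\A)$ on $\SSS=\sigma(\HH^2(\A))$ is $\Z$-bilinear, and
\[
[\ad_\varphi,a]=h\{\varphi,a/h\},\qquad [D_q,a]=q\,\pa_\y a,\qquad [E,a]=E(a)-h_0'\y^{p-1}a.
\]
\end{cor}
\begin{proof}
If $p>0$, the image of $\Z$ in $\SSS$ is generated by $x^p$ and $\y^p$, which are killed by all derivations. This gives linearity in $a$. Linearity in $D$ follows from the Poisson identity and $\sigma([m,z])=0$.

Since $\varphi_{\y\y}=0$ when $p=2$, we have $\dv(\ad_\varphi)=h'\varphi_\y$ in every characteristic. Clearly $\dv(D_q)=0$. Finally, $\dv(E)=h_0'\y^{p-1}+h''h_0\y^{p-2}$, and $h''h_0=0$ in $\SSS$ by Lemma~\ref{L:stable}.
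\end{proof}

\section{The structure of $\HH^2(\A)$ in characteristic $0$}\label{S:zero}

In this section $p=0$. For $n\ge2$, define a Poisson bracket on $\FF[s^{\pm1},w]$ by
\begin{equation}\label{E:model}
\{s^iw^m,s^jw^l\}_n=(mj-il)\,s^{i+j+n-1}w^{m+l-1},
\end{equation}
and put
\[
L_n=s^{1-n}\FF[s,w]/\FF[s,w],\qquad U_n=s^{-n}\FF[s,w]/s^{-1}\FF[s,w].
\]
The bracket induces three maps: $L_n\times L_n\to L_n$, $L_n\times U_n\to U_n$ and $L_n\times L_n\to U_n$. For a prime factor $u$ of $h$, let $n_u$ be its multiplicity and let $K_u=\FF[x]/(u)$.

\begin{thm}\label{T:zero}
Assume $\chara(\FF)=0$.
\begin{enumerate}
\item There are isomorphisms
\[
\HH^1(\A)\cong\mathfrak z\oplus\bigoplus_{n_u\ge2}K_u\otimes L_{n_u},\qquad
\HH^2(\A)\cong\bigoplus_{n_u\ge2}K_u\otimes U_{n_u},
\]
where $\dim\mathfrak z=\deg h-\deg g$. For each $u$, the Lie bracket, the Lie action and the cup product are the $K_u$-bilinear extensions of the three maps above. Brackets and cup products of classes of positive degree vanish if one class is in $\mathfrak z$, or if the two belong to different $u$.
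\item The $\HH^1(\A)$-submodules of $\HH^2(\A)$ are the $d\A/g\A$ with $d\mid g$. In particular, $K_u\otimes U_{n_u}$ is uniserial of length $n_u-1$. Its simple quotient has endomorphism ring $K_u$.
\item The annihilator of $\HH^2(\A)$ in $\HH^1(\A)$ is $\mathfrak z$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Theorem~\ref{T:gerst}, we may compute in $\Der(\R)$ and $\SSS$. The image of $\HH^1(\A)$ is spanned by the $\xi_\varphi$ and the $q\pa_\y$. By the Chinese remainder theorem, all of this splits as a product over the primes $u$.

Fix $u$, and write $K=K_u$ and $n=n_u$. The completion of $\FF[x]$ at $u$ is $K[[t]]$, with $x-t\in K$ and $\pa_x=\pa_t$. Let $P=K[[t]][\y]$. The component of $\HH^1(\A)$ at $u$ consists of the vector fields $\xi_\varphi+q\pa_\y$ modulo $t^n$, with $\varphi\in t^{1-n}P$ and $q\in K[[t]]$.

Integrating $q/h$ apart from its residue, we can write $q\pa_\y=\xi_\psi+c\,(h/t)\pa_\y$ with $\psi\in t^{1-n}K[[t]]$ and $c\in K$. If $\varphi\in P$, then $\xi_\varphi\equiv0$ modulo $t^n$. If $\varphi$ has order $i<0$ in $t$, then $\xi_\varphi(\y)=-h\varphi_t$ has order $i+n-1\le n-2$. So the component at $u$ is
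\[
K\,(h/t)\pa_\y\ \oplus\ t^{1-n}P/P .
\]
Let $\mathfrak z$ be the sum over $u$ of the first summands; it has the stated dimension. It is central, because $[(h/t)\pa_\y,\xi_\varphi]=\xi_{(h/t)\varphi_\y}$ and $(h/t)\varphi_\y\in P$. Its elements are divisible by $g$ and kill $x$, so their action on $\SSS$ and their cup products with $\HH^1(\A)$ vanish.

Let $n\ge2$. The map $a\mapsto a/h$ identifies the component of $\SSS$ with $t^{-n}P/t^{-1}P$. We have $[\xi_\varphi,\xi_\psi]=\xi_{\{\varphi,\psi\}}$, and $\sigma(\ad_\varphi\cup\ad_\psi)=h\{\varphi,\psi\}$ by Theorem~\ref{T:gerst}(b). Together with Corollary~\ref{C:action}, this shows that all three operations are induced by $\{\,,\}$.

It remains to normalize $h$. Choose $G\in t^{1-n}K[[t]]$ with $1/h-G'\in t^{-1}K[[t]]$. Extracting a root, write $G=cs^{1-n}$ with $c\in K^*$ and $s\in t+t^2K[[t]]$. Then
\[
h\pa_t=\kappa s^n\eta\,\pa_s,\qquad\text{with }\kappa\in K^*\text{ and }\eta\in1+s^{n-1}K[[s]].
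\]
In the coordinates $s$ and $w=\y/\kappa$, we have $\{\,,\}=\eta\{\,,\}_n$. On elements of orders $i$ and $j$, the difference of the two brackets has order at least $i+j+2n-2$. This is $\ge0$ if $i,j\ge1-n$, and $\ge-1$ if $i\ge1-n$ and $j\ge-n$. So $\eta$ affects none of the three operations.

(b) Let $M$ be a submodule of $K\otimes U_n$ containing an element of order $j$ in $s$, where $-n\le j\le-2$. For $c\in K$, the element $cs^{1-n}w^m$ acts on the layer $s^jK[w]$ by
\[
s^jw^l\longmapsto c\,(mj+(n-1)l)\,s^jw^{m+l-1}.
\]
Taking $m=0$ repeatedly, we find an element of $M$ whose leading term lies in $K^*s^j$. As $j\ne0$, varying $c$ and $m$ then gives every element of the layer as a leading term. Moreover, $\{s^{2-n}w,s^j\}_n=js^{j+1}$. So if $j<-2$, then $M$ also contains an element of order $j+1$. By induction, $M$ contains every element of order at least $j$.

Thus $K\otimes U_n$ is uniserial, and each of its submodules $M$ satisfies $[K\otimes L_n,M]=M$. Since $K\otimes L_n$ kills the other summands, every submodule of $\HH^2(\A)$ is the sum of its projections. This gives the stated list.

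An endomorphism of the simple quotient $s^{-n}K[w]$ preserves the kernel $Ks^{-n}$ of $\pa_w$, and it is determined by the image of $s^{-n}$. It is therefore multiplication by an element of $K$.

(c) Let $0\ne\varphi\in K\otimes L_n$ have leading term $s^i\psi(w)$. The coefficients of $s^{i-1}$ in $\{\varphi,s^{-n}\}_n$ and $\{\varphi,s^{-n}w\}_n$ are $-n\psi'$ and $-nw\psi'-i\psi$. They are not both zero, and $-n\le i-1\le-2$. So $\varphi$ acts nontrivially.
\end{proof}

By (b), the filtration in \cite[Thm.~C]{LS} is the radical filtration. For $h=x^n$, the structure constants of $L_n$ were obtained, in another basis, in \cite{SA}.

\begin{cor}\label{C:BV}
If $\chara(\FF)=0$, the bracket of $\HH^\bullet(\A_h)$ is generated by a Batalin--Vilkovisky operator if and only if $h$ is separable.
\end{cor}
\begin{proof}
If $h$ is separable, the bracket is zero and the zero operator works. Now suppose that such an operator exists. As $\HH^0(\A)=\FF$, the defining identity shows that $[D,D']\in\FF D+\FF D'$ whenever $D,D'\in\HH^1(\A)$ and $D\cup D'=0$. This fails for $D=s^{1-n}$ and $D'=s^{-1}w^2$ in $L_n$. Indeed, $\{D,D'\}_n=2(n-1)s^{-1}w$, which is zero in $U_n$ but is not in the span of $D$ and $D'$ in $L_n$.
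\end{proof}

Kowalzig and Kr\"ahmer \cite{KK} construct such an operator for twisted Calabi--Yau algebras with semisimple Nakayama automorphism. Since $\A_h$ is twisted Calabi--Yau (see \cite[Sec.~3]{LS}), the corollary shows that semisimplicity cannot be omitted from their theorem.

\section{The structure of $\HH^2(\A)$ in positive characteristic}\label{S:p}

In this section $p>0$. The Witt algebra $\Der(\FF[\y]/(\y^p))$ has basis $w_m=\y^{m+1}\pa_\y$, for $-1\le m\le p-2$. For $\mu\in\FF$, it acts on $V_\mu=\FF[\y]/(\y^p)$ by
\[
w_m.\y^l=(l-(m+1)\mu)\,\y^{m+l}.
\]
Let $V'\subset V_{-1}$ be the submodule spanned by $1,\dots,\y^{p-2}$. These modules are classical \cite{Ch}.

For $p>2$, the module $V'$ is simple, and so is $V_\mu$ when $\mu\ne0,-1$. To see this, note that a nonzero submodule contains $1$, by the action of $w_{-1}$. Then use $w_m.1=-(m+1)\mu\y^m$ and $w_1.\y^{p-2}=-2(1+\mu)\y^{p-1}$. Also, differentiation gives $V_0/\FF\cong V'$.

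Let $O=\FF[t,w]/(t^p,w^p)$, with the Poisson bracket $\{w,t\}=1$. Let $O'$ be the span of the monomials other than $t^{p-1}w^{p-1}$. For $p>2$, the quotient $O'/\FF$ is the simple Hamiltonian Lie algebra $H(2;\underline1)^{(2)}$ of dimension $p^2-2$ \cite[Ch.~4]{SF}.

\begin{thm}\label{T:p}
Assume $\chara(\FF)=p>0$, and let $T$ be the $\Z$-torsion submodule of $\HH^2(\A)$.
\begin{enumerate}
\item There is an exact sequence of $\HH^1(\A)$-modules
\[
0\longrightarrow T\longrightarrow\HH^2(\A)\xrightarrow{\ \rho\ }\varrho(h^{2p-2})\,\Z\;\pa_X\wedge\pa_Y\longrightarrow0,
\]
where the action on the last term is by Lie derivative. The action on $T$ is $\Z$-bilinear. The module $\HH^2(\A)$ has infinite length and is not semisimple.
\item Let $\FF$ be algebraically closed. Then $T=\bigoplus_\theta T_\theta$, where $\theta$ runs over the multiple roots of $h$, and each $T_\theta$ is a submodule which is free of finite rank over $\FF[Y]$. Each fiber $T_\theta/(Y-c)T_\theta$ is a twist of $\overline T_\theta=T_\theta/YT_\theta$ by an automorphism of $\HH^1(\A)$.
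\item Let $\FF$ be algebraically closed, and let $\theta$ have multiplicity $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\not\equiv0,1\pmod p$, then $\overline T_\theta$ has a filtration with $n-1$ factors, on which $\HH^1(\A)$ acts through the Witt algebra. For $0\le i\le n-2$, put $\mu_i=(n-i)/(n-1)$. The $i$-th factor is $V_{\mu_i}$ if $\mu_i\neq-1$, and $V'$ if $\mu_i=-1$. The length of $\overline T_\theta$ is $n-1+\lfloor n/p\rfloor$.
\item If $n=kp+1$, then $\overline T_\theta$ has $k(p-1)$ trivial composition factors and $k(p-1)$ composition factors of dimension $p$. On each of the latter, $\HH^1(\A)$ acts through the solvable Lie algebra $\FF\pa_\y\ltimes\FF[\y]/(\y^p)$.
\item If $n=kp$, then $\overline T_\theta$ has a filtration with $k$ factors isomorphic to $O'$. On $O'$, the algebra $\HH^1(\A)$ acts by derivations of $O$, including all Hamiltonian ones. The module $O'$ is a non-split extension of the simple module $O'/\FF$ by the trivial module.
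\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Theorem~\ref{T:gerst}, the image of $\rho$ is the free $\Z$-module $N$ shown in the sequence, and $\ker\rho$ embeds in the torsion module $\SSS$. So $T=\ker\rho$, and bilinearity follows from Corollary~\ref{C:action}.

The submodules $Y^{pi}N$ decrease strictly, so the length is infinite. The action on $N$ is nontrivial, by Proposition~\ref{P:der}(d). If $N$ were semisimple, it would therefore contain a simple submodule $M=[\HH^1(\A),M]$. The action on $N$ is $\FF[Y^p]$-bilinear, so $Y^pM$ would be a nonzero submodule of $M$. Then $Y^pM=M$, which is impossible in a free $\Z$-module.

(b) By Theorem~\ref{T:gerst}(d), $\sigma$ identifies $T$ with the set of $a\in\SSS$ such that $\tau(a)\in\varrho(gh^{2p-2})\Z$. Let $\theta$ be a root of $h$, and write $t=x-\theta$ and $h=t^nv$ with $v(\theta)\ne0$. The component of $\SSS$ at $\theta$ is $\SSS_\theta=\FF[t,\y]/(t^{n'})$, where $n'=n$ if $p\mid n$, and $n'=n-1$ otherwise. The idempotents of $\SSS$ are $p$-th powers, so they come from $\Z$. Hence $T$ is the direct sum of the submodules $T_\theta=T\cap\SSS_\theta$.

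For $a\in\SSS_\theta$, the condition on $\tau(a)$ concerns the polynomials $h^{2p-2}a_j$ with $j\equiv-1\pmod p$. It says that they contain no power $t^r$ with $r\equiv-1\pmod p$ and $r<n'+(2p-2)n$. Since $v^{2p}$ is a unit of $\SSS_\theta$ and a polynomial in $t^p$, this means that
\begin{equation}\label{E:T}
T_\theta=v^2\cdot\mathsf{span}\bigl\{t^i\y^j\bigm| 0\le i<n',\ (i,j)\not\equiv(2n-1,-1)\ (\mathrm{mod}\ p)\bigr\}.
\end{equation}
As $Y=\y^p$ in $\SSS$, this is a free $\FF[Y]$-module and a direct summand of $\SSS_\theta$ over $\FF[Y]$. It is zero if $n=1$. The automorphism $\y\mapsto\y+\gamma$ of $\A$ preserves $T_\theta$, and sends $Y$ to $Y+\gamma^p$ modulo $g$. This proves the claim about fibers.

(c) We view $\overline T_\theta$ inside $\SSS_\theta/(\y^p)$ and use Corollary~\ref{C:action}. Put $v_0=v(\theta)$. Locally, $\varphi$ ranges over $t^{-n'}\FF[[t]][\y]$, and
\begin{equation}\label{E:lead}
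[\ad_{t^r\y^m},\,t^i\y^l]=v_0\,(m(i-n)-rl)\,t^{i+r+n-1}\y^{m+l-1}+\text{higher powers of }t.
\end{equation}

Suppose first that $p\nmid n$, and filter by powers of $t$. By \eqref{E:T}, the $i$-th layer is $\FF[\y]/(\y^p)$ unless $i\equiv2n-1$. In that case it is the span of $1,\dots,\y^{p-2}$. In \eqref{E:lead} we have $r\ge1-n$, and only $r=1-n$ acts nontrivially on the layers. The derivation $D_q$ acts on the layers as $q(\theta)\pa_\y$. The order of $h_0$ at $\theta$ is the remainder of $n$ modulo $p$. In particular $t$ divides $h_0$, and so $h^{[2]}h_0=0$ in $\SSS_\theta$.

(i) Here $t^2$ divides $h_0$, so $E$ acts as zero on the layers. By \eqref{E:lead}, $\ad_{t^{1-n}\y^{m+1}}$ acts on the $i$-th layer as $v_0(n-1)w_m$ acts on $V_{\mu_i}$; it acts as zero if $m\ge p-1$. Now $\mu_i=-1$ exactly when $i\equiv2n-1$. Also, $\mu_i=0$ exactly when $i\equiv n$, which happens for $\lfloor n/p\rfloor$ values of $i$. This proves (i).

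(ii) On the $i$-th layer, $\ad_{t^{1-n}\y^m}$ acts as multiplication by $v_0m(i-1)\y^{m-1}$. The derivation $E$ acts as multiplication by $h_0'(\theta)(i-1)\y^{p-1}$, where $h_0'(\theta)\ne0$. If $i\not\equiv1$, we obtain $\pa_\y$ and all multiplication operators, so the layer is simple of dimension $p$. If $i\equiv1$, the layer has dimension $p-1$, and only the nilpotent operator $\pa_\y$ acts on it. Of the $kp$ layers, $k$ are of this second kind.

(iii) Now let $n=kp$, and filter by powers of the central element $t^p$. By \eqref{E:T}, there are $k$ factors, all isomorphic to $\overline T_\theta/t^p\overline T_\theta$. This lies in $\FF[t,\y]/(t^p,\y^p)$, which we identify with $O$ by $w=\y/v$.

Write the elements of this factor as $a=vb$. By \eqref{E:T}, the condition on $b$ is that $b/v$ has no term $t^{p-1}\y^{p-1}$. Since $t^iw^j/v=t^i\y^jv^{-j-1}$ and $v^p$ is a scalar in $O$, this says that $b\in O'$.

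In terms of $b$, the derivation $\ad_{t^{-n}\psi}$ acts by $v(\psi_\y b_t-\psi_tb_\y)$. This is the bracket $\{\psi,b\}$ of $O$, and $\psi\in O$ is arbitrary. The derivation $D_q$ acts by $(q/v)\pa_w$. In $O$, the element $v$ is a scalar multiple of $h_0$, and $[E,h_0]=0$. So $E$ acts by $b\mapsto E(b)$. Thus everything acts by derivations, and $\FF1$ is a trivial submodule.

Let $M\subseteq O'$ be a submodule not contained in $\FF1$. Applying $\pa_t$ and $\pa_w$, we find that $M$ contains $1$ and a nonzero linear form. Applying $t\pa_w$ if necessary, we get $t\in M$. Then $M$ contains all $\{\psi,t\}=\psi_w$, that is, all $t^iw^j$ with $j\le p-2$. If $p>2$, this includes $w$. If $p=2$, then $E(t)=h_0vw$ is a nonzero scalar multiple of $w$. In both cases $w\in M$. So $M$ contains all $\{\psi,w\}=-\psi_t$, and $M=O'$.
\end{proof}

\section{Isomorphisms and derived equivalences}\label{S:class}

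Write $f\sim h$ if $f(\alpha x+\beta)=\gamma h(x)$ for some $\alpha,\gamma\in\FF^*$ and $\beta\in\FF$. In that case $x\mapsto\alpha x+\beta$ and $\y\mapsto(\gamma/\alpha)\y$ define an isomorphism $\A_f\to\A_h$. That every isomorphism class arises in this way was proved in \cite{BLO1}.

\subsection{What the Gerstenhaber algebra determines}

For $p>0$, let
\[
\Delta_h=h^p\,\varrho(h^{p-1})/\varrho(h)\in\FF[X].
\]
If $h$ has order $n\geq0$ at $\theta$, then $\Delta_h$ has order $2n-\lfloor n/p\rfloor-\lceil n/p\rceil$ at $\theta^p$. This is a strictly increasing function of $n$, and it vanishes at $n=0$.

\begin{lemma}\label{L:center}
Let $p>0$, and let $\psi:\HH^\bullet(\A_f)\to\HH^\bullet(\A_h)$ be an isomorphism of Gerstenhaber algebras. Then $\psi(\Delta_f)\in\FF^*\Delta_h$. In particular, $f$ is constant if and only if $h$ is. If they are not constant, then $\psi(X)=aX+b$ for some $a\in\FF^*$ and $b\in\FF$.
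\end{lemma}
\begin{proof}
The map $\HH^1(\A_h)\to\Der(\Z)$ is given by the bracket with $\HH^0(\A_h)$. By Proposition~\ref{P:der}(d), $\Delta_h$ generates the zeroth Fitting ideal of its cokernel. This gives the first assertion. If $\Delta_f$ is not constant, comparing degrees in $Y$ gives $\psi(X)\in\FF[X]$. The same holds for $\psi^{-1}$, so $\psi(X)$ has degree one.
\end{proof}

\begin{thm}\label{T:iso}
The Gerstenhaber algebras $\HH^\bullet(\A_h)$ and $\HH^\bullet(\A_f)$ are isomorphic if and only if
\begin{enumerate}
\item $\deg h=\deg f$ and $\FF[x]/(h,h')\cong\FF[x]/(f,f')$, in case $p=0$;
\item $f\sim h$, in case $p>0$ and $\FF$ is perfect.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We have $\FF[x]/(g)\cong\prod_{n_u\ge2}K_u[t]/(t^{n_u-1})$. So the data in the statement are equivalent to $\dim\mathfrak z$ together with the multiset of pairs $(K_u,n_u)$ with $n_u\ge2$. These determine the Gerstenhaber algebra, by Theorem~\ref{T:zero}(a).

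Conversely, by Theorem~\ref{T:zero}(b), the pairs are recovered from the maximal uniserial submodules of $\HH^2(\A)$. The number $\dim\mathfrak z$ is recovered by Theorem~\ref{T:zero}(c).

(b) Suppose the Gerstenhaber algebras are isomorphic. By Lemma~\ref{L:center}, we may assume that $f$ and $h$ are not constant. Write $a=\alpha^p$ and $b=\beta^p$, with $\alpha,\beta\in\FF$. For every $\theta\in\overline\FF$, the order of $\Delta_f$ at $(\alpha\theta+\beta)^p$ equals that of $\Delta_h$ at $\theta^p$. So the order of $f$ at $\alpha\theta+\beta$ equals that of $h$ at $\theta$, and $f\sim h$. The converse is clear.
\end{proof}

\subsection{Derived equivalences}

Let $\A=\A_h$ and $\B=\A_f$ be derived equivalent. By Rickard \cite{Ri}, there is a complex $\mathcal T$ of $\B$-$\A$-bimodules, perfect on each side, and an inverse complex $\mathcal T'$ with
\[
\mathcal T\otimes^{\mathbf L}_\A\mathcal T'\cong\B,\qquad \mathcal T'\otimes^{\mathbf L}_\B\mathcal T\cong\A.
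\]
The complex $\mathcal T$ induces an isomorphism $\psi:\HH^\bullet(\B)\to\HH^\bullet(\A)$ of Gerstenhaber algebras \cite{Ri,Ke}. For central $z\in\B$, left multiplication by $z$ and right multiplication by $\psi(z)$ agree on the cohomology of $\mathcal T$.

Both algebras are noetherian domains of Gelfand--Kirillov dimension $2$. Let $Q_\A$ and $Q_\B$ be their quotient division rings. A finitely generated module over either algebra is torsion if and only if it has dimension at most $1$ \cite[Prop.~5.1]{KL}. A bimodule which is finitely generated on both sides has the same dimension on both sides \cite[Cor.~5.4]{KL}. Hence the left and right torsion submodules of such a bimodule coincide.

\begin{lemma}\label{L:bimod}
There are a finitely generated right $\A$-submodule $M\subseteq\Lambda$ with $M\Lambda=\Lambda$, and an embedding $\phi:\B\to\Lambda$, such that:
\begin{enumerate}
\item $\phi(\B)M\subseteq M$, and $M$ is finitely generated over $\B$;
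\item $\phi$ extends to an isomorphism $Q_\B\to Q_\A$;
\item $\phi=\psi$ on the center of $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a cohomology bimodule of $\mathcal T$ or $\mathcal T'$; it is finitely generated on both sides. Localize $N$ on one side. Since the two torsion submodules coincide, the nonzero elements of the other algebra act injectively on the resulting finite-dimensional vector space, and hence bijectively. So the left, right and two-sided localizations of $N$ agree.

Put $V=Q_\B\otimes_\B\mathcal T\otimes_\A Q_\A$ and $V'=Q_\A\otimes_\A\mathcal T'$. Then
\[
Q_\B\cong Q_\B\otimes_\B\mathcal T\otimes^{\mathbf L}_\A\mathcal T'\cong V\otimes_{Q_\A}V'.
\]
By the K\"unneth formula, the total cohomology of $V$ has dimension one over $Q_\B$. By symmetry, it also has dimension one over $Q_\A$. So exactly one cohomology bimodule of $\mathcal T$ is not torsion. Its quotient $M$ by the torsion has rank one on both sides.

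The ring $\Lambda$ is a principal ideal domain and an Ore localization of $\A$. Hence $M\otimes_\A\Lambda\cong\Lambda$, which embeds $M$ in $\Lambda$. The left action of $\B$ on $M\otimes_\A\Lambda$ defines $\phi$, and (a) and (c) follow. Part (b) holds because $M\otimes_\A Q_\A=Q_\A$ has dimension one over $Q_\B$.
\end{proof}

\begin{thm}\label{T:derived}
Over any field, the following are equivalent:
\begin{enumerate}
\item $\A_h$ and $\A_f$ are derived equivalent;
\item $\A_h$ and $\A_f$ are Morita equivalent;
\item $\A_h\cong\A_f$;
\item $f\sim h$.
\end{enumerate}
\end{thm}
\begin{proof}
Only (a)$\Rightarrow$(d) needs proof. If one of $f,h$ is constant, so is the other. For $p>0$ this is Lemma~\ref{L:center}. For $p=0$, Theorem~\ref{T:zero} shows that $\HH^1(\A_h)=0$ exactly when $h$ is constant. So assume that neither is constant. Take $M$ and $\phi$ as in Lemma~\ref{L:bimod}, and let $s=\phi(x)$. Degrees in $\Lambda$ are taken with respect to $\y$.

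\emph{Step 1: $s\in\FF(x)$.} If $p>0$, then $s^p=\psi(X)=aX+b$ by Lemma~\ref{L:center}. So $s$ has degree $0$.

Let $p=0$. Since $f$ is normal in $\B$, the quotient $M/fM$ is a bimodule. It is torsion on the left, and hence on the right. As it is finitely generated on the left, its right annihilator is a nonzero ideal of $\A$. An element of least degree in this ideal commutes with $x$, so it lies in $\FF[x]$. Therefore $(M/fM)\otimes_\A\Lambda=0$, that is, $f(s)\Lambda=\Lambda$. So $f(s)$ has degree $0$, and so does $s$.

\emph{Step 2: $\FF(s)=\FF(x)$, and $\phi(\y)$ has degree $1$.} Let $d$ be the degree of $\phi(\y)$. Then $d\ge1$, because $\B$ is not commutative. Let $(b_i)$ be a basis of $\FF(x)$ over $\FF(s)$. Comparing degrees and leading coefficients shows that the elements $b_i\y^j$, for $0\le j<d$, are left linearly independent over $\phi(\B)$. They are then independent over $\phi(Q_\B)=Q_\A$, so there is only one of them. We write $\phi(\y)=r\y+r_0$, with $r,r_0\in\FF(x)$.

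\emph{Step 3: $s,r\in\FF[x]$.} Let $\mathfrak a\subseteq\FF(x)$ consist of $0$ and the leading coefficients of the nonzero elements of $M$. Since $M$ is a right $\A$-module, $\mathfrak a$ is a nonzero $\FF[x]$-module. Since $M$ is finitely generated, $qM\subseteq\A$ for some nonzero $q\in\FF[x]$. So $\mathfrak a$ is a fractional ideal. From $\phi(\B)M\subseteq M$ we get $s\mathfrak a\subseteq\mathfrak a$ and $r\mathfrak a\subseteq\mathfrak a$. Hence $s$ and $r$ are polynomials.

By Steps 2 and 3, $s=\alpha x+\beta$ with $\alpha\ne0$. Applying $\phi$ to the defining relation of $\B$ gives
\[
f(\alpha x+\beta)=[r\y+r_0,\ \alpha x+\beta]=\alpha rh .
\]
Thus $\deg f\ge\deg h$. By symmetry the degrees are equal, so $r$ is constant and $f\sim h$.
\end{proof}

\subsection{Special cases}

\begin{exam}\upshape
Let $h_\lambda=x^2(x-1)(x-\lambda)$, with $\lambda\ne0,1$. In characteristic $0$, all the Gerstenhaber algebras $\HH^\bullet(\A_{h_\lambda})$ are isomorphic. Nevertheless, $\A_{h_\lambda}$ and $\A_{h_\mu}$ are derived equivalent only for $\mu=\lambda^{\pm1}$. Over a perfect field of characteristic $p>0$, the Gerstenhaber algebra already determines the set $\{\lambda,\lambda^{-1}\}$.
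\end{exam}

\begin{exam}[The Jordan plane]\upshape
Let $h=x^2$, over an algebraically closed field of characteristic $p>0$.
\begin{itemize}
\item If $p>3$, then $\overline T_0$ is the simple module $V_2$, of dimension $p$.
\item If $p=3$, it is the simple module $V'$, of dimension $2$.
\item If $p=2$, it is the non-split module $O'$, of dimension $3$.
\end{itemize}
These dimensions agree with the $\Z$-module decompositions in \cite[Sec.~3]{LS}. For $p=2$, the derivation $D$ with $D(x)=1$ and $D(\y)=0$ has $\sigma(D\cup D)=1$. So $D\cup D\ne0$, and the term in $h^{[2]}$ cannot be dropped from the cup product formula of Theorem~\ref{T:gerst}.
\end{exam}

\end{document}
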